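# The optimal localization condition for Fredholm properties of nonlocal differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faye and Scheel proved that a nonlocal operator $d/dx-N$ is Fredholm on $L^2(\mathbb R)$, with index given by a spectral flow, if its kernel is $C^1$, exponentially localized, and converges to hyperbolic constant limits. We remove the regularity and convergence assumptions and determine exactly which weights $w$ can then replace the exponential. The condition is
$$\int^\infty \frac{\log w(r)}{r(\log r)^2}\,dr=\infty .$$
Under this condition, asymptotic hyperbolicity is equivalent to the Fredholm property on every $L^p$, and the index is given by an explicit formula that extends the spectral flow. For every other weight, both implications fail on $L^2$, even for smooth scalar kernels. The same threshold governs $\ell^p$-stability of infinite matrices, which answers a question of Tessera.

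## 1. Introduction

### 1.1. Known results

Consider
$$TU(x)=U'(x)-\int K(x-y;x)U(y)\,dy-\sum_j A_j(x)U(x-\xi_j),\qquad U(x)\in\mathbb C^n. \tag{1}$$
Mallet-Paret [MP] treated finitely many shifts. Faye and Scheel [FS] assume that the coefficients are $C^1$, converge at $\pm\infty$ to hyperbolic constant limits, and satisfy
$$\sup_x\int w(|\zeta|)\big(|K(\zeta;x)|+|K(\zeta;x+\zeta)|\big)d\zeta+\sum_j w(|\xi_j|)\|A_j\|_\infty<\infty \tag{2}$$
with $w(r)=e^{\eta r}$. They prove that $T:H^1\to L^2$ is Fredholm and that, when there are finitely many crossings, its index is minus the spectral flow. Exponential dichotomies for such operators were constructed in [SH]. Operators of order zero with constant limits are treated in [CS]. For constant limits, Wiener–Hopf theory [GK] needs only integrable kernels.

Without convergence of the coefficients, the best results come from the theory of limit operators. For fixed $p$, a band-dominated operator on $\ell^p(\mathbb Z)$ is Fredholm if and only if its limit operators are invertible on that same space [LS]. Semi-Fredholm implies Fredholm [Se], and the index is a sum of half-line indices of limit operators [RRR, RR].

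The analogue of hyperbolicity in this setting is Favard's condition that no limit equation has a nonzero bounded solution. It characterizes the Fredholm property for $p=\infty$ [CL]. To use it on $L^2$ one must change the exponent, and this is where localization is needed. Lower bounds for a matrix on $\ell^p(\mathbb Z)$ are known to be independent of $p$ in two cases:

* The matrix is dominated by an $\ell^1$ convolution [SS]. This is the Wiener class, whose Fredholm theory is developed in [CL].
* The row and column sums have polynomially decaying tails [T]. See [GL] for earlier results on inverses.

Independence of $p$ fails if no decay is assumed. Tessera [T, §1.4] asked whether logarithmic decay suffices on $\mathbb Z$.

### 1.2. Setting

A **kernel** is an $M_n(\mathbb C)$-valued Radon measure $\mu$ on $\mathbb R^2$ such that, for some $M$ and all Borel sets $F$,
$$|\mu|(F\times\mathbb R)\le M|F|,\qquad |\mu|(\mathbb R\times F)\le M|F|.$$
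By Hölder's inequality, $\int V^*N_\mu U\,dx=\iint V(x)^*\mu(dx,dy)U(y)$ defines an operator $N_\mu$ of norm at most $M$ on each $L^p=L^p(\mathbb R;\mathbb C^n)$. Put
$$T_\mu=\frac d{dx}-N_\mu:W^{1,p}\to L^p,\qquad 1\le p\le\infty .$$

A **weight** is a nondecreasing unbounded function $w:[0,\infty)\to[1,\infty)$. For a nonnegative matrix $a=(a_{jk})_{j,k\in\mathbb Z}$ let
$$\tau_a(R)=\sup_j\sum_{k:\,|k-j|\ge R}(a_{jk}+a_{kj}).$$
Call $a$ **$w$-localized** if there are nonnegative $\kappa$ and $s$ with
$$a_{jk}\le\kappa_{j-k}+s_{jk},\qquad \kappa\in\ell^1(\mathbb Z),\qquad \sup_{R\ge0}w(R)\tau_s(R)<\infty. \tag{3}$$

Let $I_j=[j,j+1)$ and $m_{jk}=|\mu|(I_j\times I_k)$. The kernel $\mu$ is **$w$-localized** if $m$ is. It is **tight** if $\tau_m(R)\to0$, which is weaker. Condition (2) implies $w(\cdot/2)$-localization with $\kappa=0$, and $s=0$ gives the Wiener class. Unbounded variable shifts are also allowed, for example $a(x)U(x-\xi(x))$ with $|\xi'|\le\frac12$ and $|a|\le 1/w(1+|\xi|)$.

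A **limit kernel** at $\pm\infty$ is a vague limit of translates $\mu(\cdot+(x_l,x_l))$ with $x_l\to\pm\infty$. Every such sequence has a vaguely convergent subsequence. By lower semicontinuity of the variation, limit kernels are kernels, and they are tight if $\mu$ is.

We call $\mu$ **asymptotically hyperbolic** if $T_{\mu^0}$ is injective on $W^{1,\infty}$ for every limit kernel $\mu^0$. For constant limits this is the hyperbolicity hypothesis of [FS]; see Section 5.

Suppose that $\mu$ is tight and $T_\mu:H^1\to L^2$ is invertible. We show in Section 4 that the inverse has a bounded Green's function $G(x,y)$, continuous apart from a jump on the diagonal. Set $G(x,x)=G(x+,x)$. Fix a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define
$$\sigma(\mu)=\int\chi'(x)\operatorname{tr}G(x,x)\,dx+\iint(\chi(x)-\chi(y))\operatorname{tr}\big[\mu(dx,dy)\,G(y,x)\big]. \tag{4}$$
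If $\iint|\chi(x)-\chi(y)|\,d|\mu|=\infty$, apply (4) instead to the truncation $\mu_R=\theta((x-y)/R)\mu$ with $R$ large. Here $\theta\in C_c(\mathbb R;[0,1])$ equals $1$ on $[-1,1]$.

Lemma 10 shows that $\sigma(\mu)$ is a well-defined integer. For an ordinary differential equation it is the dimension of the stable subspace.

### 1.3. New results

The relevant condition on the weight is
$$\int_e^\infty\frac{\log w(r)}{r(\log r)^2}\,dr=\infty. \tag{D}$$
It holds for $r^\delta$ with $\delta>0$, and for $r^{1/\log\log r}$. It fails for $r^{1/(\log\log r)^{1+\varepsilon}}$ and for all powers of $\log r$. (These formulas are meant for large $r$.)

**Theorem 1.** *Let $w$ satisfy (D) and let $\mu$ be a $w$-localized kernel. The following are equivalent.*

*(a) $\mu$ is asymptotically hyperbolic.*

*(b) $T_\mu$ is semi-Fredholm for some $p\in[1,\infty]$.*

*(c) $T_\mu$ is Fredholm for all $p\in[1,\infty]$.*

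*In that case the null space and the index are independent of $p$, and every limit operator is invertible from $H^1$ to $L^2$. For any limit kernels $\mu^\pm$ at $\pm\infty$,*
$$\operatorname{ind}T_\mu=\sigma(\mu^+)-\sigma(\mu^-). \tag{5}$$

Section 5 recovers both main theorems of [FS] from this.

**Theorem 2.** *Let $w$ be a weight that fails (D), and let $p\ne q$ in $[1,\infty]$. There is a real scalar operator*
$$TU=U'+U-\int K(x-y;x)U(y)\,dy,\qquad K\in C^\infty,$$
*which is $w$-localized, satisfies (2), is invertible from $W^{1,q}$ to $L^q$, and is not semi-Fredholm from $W^{1,p}$ to $L^p$. In particular, for this weight asymptotic hyperbolicity is neither sufficient nor necessary for the Fredholm property on $L^2$.*

Both theorems rest on a result about matrices.

**Theorem 3.** *Let $w$ be a weight.*

*(i) Assume (D). Let $Y,Z$ be Banach spaces and let $A=(A_{jk})$ have entries in $\mathcal L(Y,Z)$, with $(\|A_{jk}\|)$ $w$-localized. If $A:\ell^p(Y)\to\ell^p(Z)$ is bounded below for one $p\in[1,\infty]$, then it is bounded below for all $p\in[1,\infty]$.*

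*(ii) If (D) fails and $p\ne q$, there is a real matrix with $\sup_j\sum_k w(|j-k|)(|A_{jk}|+|A_{kj}|)<\infty$ that is invertible on $\ell^q$ and not semi-Fredholm on $\ell^p$.*

Part (i) contains both known cases from Section 1.1, their sums, and weights that grow more slowly than every power. Part (ii) gives a negative answer to Tessera's question.

The main novelty is the exact threshold (D). To my knowledge, the explicit formula (4) is also new for these operators.

**Sources of the methods.** Comparing exponents on finite windows is an idea used in [ABK, SS, T]. We add a renorming that makes the total loss arbitrarily small. Lemma 7 is the classical Favard–Muhamadiev argument (see [CL]), reproved here for measure kernels. Formula (4) is analogous to Kitaev's flow of a unitary matrix [Ki, Appendix C]. The counterexample combines the van Emde Boas layout of a binary tree with weights arranged as in Kakutani's weighted shift. Standard semi-Fredholm theory is taken from [Ka, IV.5]. We write $\Phi_+$ for "closed range and finite-dimensional null space".

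## 2. Changing the exponent

Splitting the integral at the points $2^{2^i}$ shows that (D) is equivalent to
$$\sum_{i\ge0}2^{-i}\log w(2^{2^i})=\infty. \tag{6}$$

**Lemma 4.** *If $w$ satisfies (D), so do $w(r/2)$ and $\min(w(r),1+r)$.*

*Proof.* The first claim follows from (6) and $2^{2^i}/2\ge2^{2^{i-1}}$ for $i\ge1$. For the second, if $w(2^{2^i})\le2^{2^i}$ for all large $i$, then the two series (6) eventually agree. Otherwise infinitely many terms of the new series are at least $\log2$. ∎

A **$(p,\Lambda)$-norm** is a translation-invariant norm $X$ on $\ell^p(\mathbb Z)$ such that $|u|\le|v|$ implies $X(u)\le X(v)$, and
$$\|u\|_p\le X(u)\le\Lambda\|u\|_p.$$
For vector-valued $U$ put $X(U)=X((\|U_j\|)_j)$.

**Lemma 5.** *Let $\tau=\tau_{(\|A_{jk}\|)}$ and assume $\tau(0)<\infty$. Suppose $X(AU)\ge\nu X(U)$ for a $(p,\Lambda)$-norm $X$ and all $U\in\ell^p(Y)$. Let $R\ge2$ be an integer and let $|1/p-1/q|\le1/(4\log R)$. Then there is a $(q,e^2\Lambda)$-norm $X'$ with*
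$$X'(AU)\ge\Big[\nu-8e^2\Lambda\big(\tau(R)+\tau(0)/R\big)\Big]X'(U),\qquad U\in\ell^q(Y).$$

*Proof.* We may assume that the bracket is positive. Put $L=R^2$. If $u$ is supported in at most $4L\le R^4$ points, its $\ell^p$ and $\ell^q$ norms differ by a factor of at most $e$. For such $u$,
$$e^{-1}\|u\|_q\le X(u)\le e\Lambda\|u\|_q. \tag{7}$$
Let $\phi_c(j)=(1-|j-c|/L)_+$, so that $\|\phi_0\|_q\ge\frac12L^{1/q}$. Define
$$X'(u)=\frac e{\|\phi_0\|_q}\,\big\|(X(\phi_cu))_{c\in\mathbb Z}\big\|_q .$$
Since $\|(\|\phi_cu\|_q)_c\|_q=\|\phi_0\|_q\|u\|_q$, (7) shows that $X'$ is a $(q,e^2\Lambda)$-norm.

Let $A^R$ retain the entries of $A$ with $|j-k|<R$. By Schur's test, $A-A^R$ has norm at most $\tau(R)$ for every exponent. Hence
$$(\nu-\Lambda\tau(R))X(\phi_cU)\le X(A^R\phi_cU)\le X(\phi_cA^RU)+X([A^R,\phi_c]U). \tag{8}$$
Put $v_j=\sum_k\|A_{jk}\|\|U_k\|$, so that $\|v\|_q\le\tau(0)\|U\|_q$. As $\phi_c$ is $1/L$-Lipschitz,
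$$\|([A^R,\phi_c]U)_j\|\le R^{-1}\mathbf 1_{|j-c|<2L}\,v_j.$$
By (7), the $\ell^q$ norm in $c$ of the last term of (8) is at most $e\Lambda R^{-1}(4L)^{1/q}\tau(0)\|U\|_q$. Taking $\ell^q$ norms in (8) gives
$$(\nu-\Lambda\tau(R))X'(U)\le X'(A^RU)+8e^2\Lambda\tau(0)R^{-1}\|U\|_q.$$
Finally, $X'(A^RU)\le X'(AU)+e^2\Lambda\tau(R)\|U\|_q$ and $\|U\|_q\le X'(U)$. ∎

**Proof of Theorem 3(i).** By Lemma 4 we may assume $w(r)\le1+r$. Suppose $\|AU\|_p\ge\nu\|U\|_p$ with $\nu>0$, and fix $q$.

Splitting each entry proportionally, write $A=W+S$ with $\|W_{jk}\|\le\kappa_{j-k}$ and $\|S_{jk}\|\le s_{jk}$. Choose $d_0$ with $\sum_{|d|>d_0}\kappa_d\le\nu/4$, and let $W'$ be the part of $W$ with $|j-k|>d_0$. Monotonicity and translation invariance give
$$X(W'U)\le\tfrac\nu4X(U) \tag{9}$$
for every $(r,\Lambda)$-norm $X$, whatever $r$ and $\Lambda$ are. The matrix $A_0=A-W'$ therefore has lower bound $3\nu/4$ on $\ell^p$. Its tail function satisfies $\tau(R)+\tau(0)/R\le C/w(R)$ for $R\ge1$.

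For $b\ge2$ and $i\ge0$, let $R_i$ be the least integer with $w(R_i)\ge e^{b+3i}$. Then $R_i>6$. If $b+3i\le\log w(r)$, then $R_i-1<r$. Thus
$$\log w(r)\le b+3\,\#\{i:R_i-1<r\}.$$
Integrating against $dr/(r\log^2r)$ over $[e,\infty)$ and using (D), we get $\sum_i1/\log(R_i-1)=\infty$. Hence $\sum_i1/\log R_i=\infty$.

So there is a finite chain $p=p_0,p_1,\dots,p_N=q$ with $|1/p_i-1/p_{i+1}|\le1/(4\log R_i)$. Apply Lemma 5 to $A_0$ along this chain, starting from the $\ell^p$ norm. At step $i$ we have $\Lambda=e^{2i}$, so the total loss in the lower bound is at most
$$8e^2C\sum_{i\ge0}e^{2i}e^{-b-3i}.$$
Choose $b$ so large that this is at most $\nu/4$. We obtain a $(q,e^{2N})$-norm $X$ with $X(A_0U)\ge\frac\nu2X(U)$. By (9), $X(AU)\ge\frac\nu4X(U)$. ∎

## 3. From matrices to differential operators

Write $T_p$ for $T=T_\mu:W^{1,p}\to L^p$. Let $h(t)=e^{-t}\mathbf 1_{t\ge0}$. Convolution with $h$ is the isomorphism $E=(d/dx+1)^{-1}:L^p\to W^{1,p}$. Put $B=I+N_\mu$, so that $T=E^{-1}-B$.

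Let $Y=L^\infty([0,1);\mathbb C^n)$, and regard $\mathcal X^p=\ell^p(Y)$ as a space of functions on $\mathbb R$. Then $W^{1,p}\subset\mathcal X^p\subset L^p$ continuously. Define
$$A=I-EB\quad\text{on }\mathcal X^p.$$
The operators $TE=I-BE$ and $A$ are the two Schur complements of $\begin{pmatrix}I&B\\E&I\end{pmatrix}$ on $L^p\oplus\mathcal X^p$. So $T_p$ has closed range if and only if $A$ does, and their ranges have the same codimension. Also $\ker A=\ker T_p$.

The blocks of $EB$ satisfy
$$\|(EB)_{jk}\|\le b_{jk}:=\sum_{i\le j}e^{1+i-j}(\delta_{ik}+m_{ik}). \tag{10}$$
Suppose $m$ satisfies (3). The contribution of $\delta$ and $\kappa$ to $b$ is an $\ell^1$ convolution. The contribution of $s$ has tail function at most $C(\tau_s(R/2)+e^{-R/2})$, because $|j-k|\ge R$ forces $|j-i|\ge R/2$ or $|i-k|\ge R/2$. Thus the block norms of $A$ are localized for the weight $\min(w(r/2),1+r)$.

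**Lemma 6.** *Under the assumptions of Theorem 1, if $T_p$ is semi-Fredholm for one $p$, it is semi-Fredholm for all $p$, with the same (possibly infinite) index. If it is $\Phi_+$, its null space is independent of $p$.*

*Proof.* Suppose $A$ is $\Phi_+$ on $\mathcal X^p$, with nullity $d$. Choose $d$ bounded functionals, each depending on a single block of $U$, that separate the points of $\ker A$. Append them to row $0$ of $A$. The resulting operator $\ell^p(Y)\to\ell^p(Y\oplus\mathbb C^d)$ is $\Phi_+$ and injective, hence bounded below.

Only finitely many blocks have changed. By Lemma 4 and Theorem 3(i), the augmented operator is bounded below for every exponent $q$. So $A$ is $\Phi_+$ on $\mathcal X^q$ with nullity at most $d$. By symmetry the nullities agree. The spaces $\mathcal X^q$ are nested, so the null spaces agree.

The same argument applies to $T^\dagger=d/dx+N_\mu^*$, whose matrix $m$ is the transpose of that of $T$. For $p<\infty$, the adjoint of the closed operator $T_p$ in $L^p$ is $-T^\dagger_{p'}$, and $T_\infty$ is the adjoint of $-T_1^\dagger$. By the closed range theorem, for every $p\in[1,\infty]$ the operator $T_p$ has closed range of finite codimension $d$ if and only if $T^\dagger_{p'}$ is $\Phi_+$ with nullity $d$. So this property is also independent of $p$. ∎

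We will use the following convergence fact. Let $\mu_l$ be translates of a tight kernel that converge vaguely to $\mu^0$. Let $U_l$ be continuous and uniformly bounded, with $U_l\to U$ locally uniformly. Then
$$N_{\mu_l}U_l\to N_{\mu^0}U\ \text{ weak}^*\text{ in }L^\infty,\qquad EN_{\mu_l}U_l\to EN_{\mu^0}U\ \text{ locally uniformly}. \tag{11}$$
For the first claim, test against $V\in C_c$, use tightness to cut off large $y$ uniformly in $l$, and use the uniform $L^\infty$ bound. The second follows because $h\in L^1$ and the functions $EN_{\mu_l}U_l$ are uniformly Lipschitz.

**Lemma 7.** *A tight kernel is asymptotically hyperbolic if and only if $T_\infty$ is $\Phi_+$.*

*Proof.* Suppose $T_\infty$ is not $\Phi_+$. Restriction from $W^{1,\infty}$ to $L^\infty(-l,l)$ is compact, and $\|U'\|_\infty\le\|TU\|_\infty+M\|U\|_\infty$. So there are $U_l$ with
$$\|U_l\|_\infty=1,\qquad \|TU_l\|_\infty+\|U_l\|_{L^\infty(-l,l)}\to0.$$
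Choose $x_l$ with $|U_l(x_l)|\ge\frac12$. Then $|x_l|\to\infty$. Along a subsequence, the translated kernels converge to some $\mu^0$, and the uniformly Lipschitz functions $U_l(\cdot+x_l)$ converge locally uniformly to some $U\ne0$. By (11), $T_{\mu^0}U=0$.

Conversely, let $T_{\mu^0}U=0$ with $\|U\|_\infty=1$, where $\mu^0$ is the limit along $x_l$. Let $\phi_L(x)=(1-|x|/L)_+$. By (10), the commutator of $A$ with any translate of $\phi_L$ has $L^\infty$ operator norm at most
$$\delta(L)=\sup_j\sum_kb_{jk}\min\big(1,(|j-k|+1)/L\big).$$
Tightness gives $\delta(L)\to0$. By (11), the functions $V_{l,L}=(\phi_LU)(\cdot-x_l)$ satisfy $\limsup_l\|AV_{l,L}\|_\infty\le\delta(L)$. We can therefore select disjointly supported $V_i$ with $\frac12\le\|V_i\|_\infty\le1$ and $AV_i\to0$. This sequence has no convergent subsequence, so $A$ is not $\Phi_+$ on $\mathcal X^\infty$. ∎

## 4. A local index formula and the proof of Theorem 1

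Assume that $T=T_2$ has closed range. Let $\Pi$ and $\Pi'$ be the orthogonal projections in $L^2$ onto $\ker T$ and $\ker T^*$. Let $G:L^2\to H^1$ be the Moore–Penrose inverse, so that
$$TG=I-\Pi',\qquad GT=I-\Pi. \tag{12}$$
These identities give $G=E+EBG-E\Pi'$ and $G=E+GBE-\Pi E$. Moreover $\Pi=EB\Pi$ and $\Pi'=\Pi'BE$. Substituting, we find
$$G=E+EQE,\qquad Q=B+BGB-B\Pi-\Pi'B\in\mathcal L(L^2).$$
Therefore $G$ has the integral kernel
$$G(x,y)=h(x-y)I+\Gamma(x,y),\qquad \Gamma(x,y)=\int h(x-t)\,\big(Q[h(\cdot-y)I]\big)(t)\,dt. \tag{13}$$
The function $\Gamma$ is bounded and uniformly continuous, since translation is continuous in $L^2$. Since $h$ is right-continuous, $G(x,x)=G(x+,x)$.

In the same way, $\Pi=EB\Pi B^*E^*$ and $\Pi'=E^*B^*\Pi'BE$ have bounded continuous kernels. For an orthonormal basis $(u_i)$ of $\ker T$, Parseval's identity gives $\operatorname{tr}\Pi(x,x)=\sum_i|u_i(x)|^2$. Hence $\int\operatorname{tr}\Pi(x,x)\,dx=\dim\ker T\in[0,\infty]$, and likewise for $\Pi'$.

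Let $\mathcal F(\varphi)$ denote the right side of (4), formed with this $G$ and with $\varphi$ in place of $\chi$.

**Lemma 8.** *For $\varphi\in C_c^\infty(\mathbb R)$,*
$$\mathcal F(\varphi)=\int\varphi(x)\operatorname{tr}(\Pi'-\Pi)(x,x)\,dx.$$

*Proof.* For scalar $\Psi\in C_c^\infty(\mathbb R^2)$ we have
$$\begin{aligned}\iint\Psi\,(\Pi'-\Pi)\,dx\,dy={}&\iint(\partial_x\Psi+\partial_y\Psi)\,G\,dx\,dy+\iint\mu(dx,dz)\int G(z,y)\Psi(x,y)\,dy\\&-\iint\Big(\int\Psi(x,y)G(x,z)\,dx\Big)\mu(dz,dy).\end{aligned}$$
For $\Psi=f(x)g(y)$ this is the weak form of $GT-TG=\Pi'-\Pi$. It extends to all $\Psi$ by density, because $G$ is bounded and the marginals of $|\mu|$ are locally finite.

Take $\Psi=\varphi(x)\rho_\varepsilon(x-y)$, where $\rho_\varepsilon$ is a smooth probability density supported in $(0,\varepsilon)$. Then $\partial_x\Psi+\partial_y\Psi=\varphi'(x)\rho_\varepsilon(x-y)$. Let $\varepsilon\to0$. By (13) and the right-continuity of $h$, the first term on the right tends to $\int\varphi'(x)G(x,x)\,dx$. The two inner integrals tend boundedly to $\varphi(x)G(z,x)$ and $\varphi(y)G(y,z)$. Now apply dominated convergence, take traces, and rename the variables. ∎

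Suppose $\mu$ has **finite range**, meaning that $|x-y|$ is bounded on its support. Put $\chi_a=\chi(\cdot-a)$. Since $G$ is bounded, $\mathcal F(\chi_a)$ is bounded uniformly in $a$. Lemma 8 gives
$$\mathcal F(\chi_a)-\mathcal F(\chi_b)=\int(\chi_b-\chi_a)\operatorname{tr}(\Pi-\Pi')(x,x)\,dx. \tag{14}$$
As $a\to+\infty$ and $b\to-\infty$, the function $\chi_b-\chi_a$ increases to $1$. So if one of $\Pi,\Pi'$ has finite rank, both do. Thus **a semi-Fredholm operator $T_2$ of finite range is Fredholm**, and
$$\operatorname{ind}T_2=\lim_{a\to+\infty,\ b\to-\infty}\big(\mathcal F(\chi_a)-\mathcal F(\chi_b)\big). \tag{15}$$

**Proof of the equivalence in Theorem 1.** By the Cauchy–Schwarz inequality,
$$\|(N_\mu-N_{\mu_R})U\|_2\le\big(M\tau_m(R-1)\big)^{1/2}\|U\|_{\mathcal X^2}, \tag{16}$$
and the same bound holds for the adjoints. So $T_{\mu_R}\to T_\mu$ in $\mathcal L(H^1,L^2)$ for every tight kernel.

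If (b) holds, then $T_2$ is semi-Fredholm by Lemma 6. For large $R$, the operator $T_{\mu_R}$ is semi-Fredholm with the same index, and we have just shown that this index is finite. Lemma 6 now gives (c), together with the independence of $p$. Lemma 7 gives (c)⇒(a)⇒(b). ∎

**Lemma 9.** *Let $\mu$ be as in Theorem 1 and satisfy (a)–(c). Let $\mu^0$ be the limit kernel along $x_l$. Then $T_{\mu^0}:H^1\to L^2$ is invertible, and $G(x+x_l,y+x_l)$ converges locally uniformly to its Green's function. If $\mu$ has finite range, then $\mathcal F(\chi_{x_l})\to\sigma(\mu^0)$.*

*Proof.* Let $G_l$ and $\Pi_l'$ be the translates of $G$ and $\Pi'$. By (13) and the Arzelà–Ascoli theorem, every subsequence of $G_l(x,y)$ has a further subsequence converging locally uniformly to some $G^0(x,y)$.

For $f\in C_c^\infty$ we have $T_{\mu_l}G_lf=f-\Pi'_lf$. Here $\Pi_l'f\to0$ in $L^2$, because $\Pi'$ has finite rank. By (11), $T_{\mu^0}G^0f=f$. By Fatou's lemma, $\|G^0f\|_2\le\|G\|\|f\|_2$, and so $\|G^0f\|_{H^1}\le C\|f\|_2$. By density, $T_{\mu^0}$ is onto $L^2$. It is injective by (a), since $H^1$ solutions are bounded.

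Hence $G^0$ is its Green's function, and the whole sequence converges. For the last claim, note that $(\chi(x)-\chi(y))G^0(y,x)$ is continuous, and that it has compact support within any band $|x-y|\le R$. Vague convergence therefore applies. ∎

Together with (15), this proves (5) for kernels of finite range.

**Lemma 10.** *Let $\mu$ be tight and let $T_\mu:H^1\to L^2$ be invertible. For large $R$, $\sigma(\mu_R)$ is an integer independent of $R$. It equals the right side of (4) for $\mu$ whenever $\iint|\chi(x)-\chi(y)|\,d|\mu|<\infty$.*

*Proof.* First let $\mu$ have finite range. It is asymptotically hyperbolic by the equivalence already proved. By (14), $\mathcal F(\chi_a)$ is constant. So Lemma 9 gives $\sigma(\mu)=\sigma(\mu^+)$ for any limit kernel $\mu^+$ at $+\infty$.

Let $\tilde N=\mathbf 1_{x>0}N_\mu+\mathbf 1_{x<0}I$. Its limit kernels at $+\infty$ are those of $\mu$. Its limit equation at $-\infty$ is $U'=U$, which is hyperbolic and has Green's function $-e^{x-y}\mathbf 1_{x<y}I$, hence $\sigma=0$. By the finite-range case of (5),
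$$\sigma(\mu)=\operatorname{ind}(d/dx-\tilde N)\in\mathbb Z.$$

For general $\mu$, (16) shows that $T_{\mu_R}$ is invertible for large $R$. The map $R\mapsto N_{\mu_R}$ is norm-continuous on $L^2$. By (13), the Green's function of $T_{\mu_R}$ depends continuously on $R$ in the supremum norm. So the integer $\sigma(\mu_R)$ is continuous in $R$, and therefore constant.

Finally, the functions $h(x-\cdot)$ and $h(\cdot-y)$ are uniformly bounded in $\mathcal X^2$. By (13) with $Q=B+BGB$, and by (16) for $N_\mu$ and $N_\mu^*$, the Green's functions of $T_{\mu_R}$ converge uniformly to $G$ as $R\to\infty$. The last claim follows by dominated convergence. ∎

**End of the proof of Theorem 1.** For large $R$, $T_{\mu_R}$ is Fredholm on $L^2$ with the same index as $T_\mu$. Since $\theta$ is continuous, $(\mu^\pm)_R$ are limit kernels of $\mu_R$. The finite-range case of (5), with Lemmas 9 and 10, gives
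$$\operatorname{ind}T_\mu=\sigma((\mu^+)_R)-\sigma((\mu^-)_R)=\sigma(\mu^+)-\sigma(\mu^-).\qquad∎$$

**Remark.** The equivalence of (a)–(c) and formula (5) persist if we add a kernel $\mu'$ with $\sum_k(m'_{jk}+m'_{kj})\to0$ as $|j|\to\infty$. Such a term does not change the limit kernels. Moreover $EN_{\mu'}$ is compact on each $\mathcal X^p$. This follows from Arzelà–Ascoli if $\mu'$ has compact support, and from (10) and Schur's test in general. Taking $s=0$ in (3), we thus also cover the classical case of constant limits that are merely finite measures.

## 5. Constant limits and the spectral flow

Let $N_\mu U=\beta*U$ for a finite matrix measure $\beta$, and put
$$\Delta(z)=zI-\int e^{-z\zeta}\beta(d\zeta),\qquad d(z)=\det\Delta(z).$$
If $d(i\ell)=0$ for a real $\ell$, there is a bounded solution $e^{i\ell x}v$. Otherwise $A$, which is the identity plus an $L^1$ convolution with symbol $\Delta(i\ell)/(1+i\ell)$, is invertible on $L^\infty$ by Wiener's lemma. So our notion of hyperbolicity agrees with that of [FS].

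**Proposition 11.** *If $d$ has no imaginary zeros, then*
$$\sigma(\mu)=\frac n2+\frac1{2\pi}\big[\arg d(i\ell)\big]_{\ell=-\infty}^{\ell=+\infty}.$$

*Proof.* The truncated symbols converge uniformly on the imaginary axis, so truncation at large $R$ changes neither side. We may therefore assume that $\beta$ has compact support.

Write $G(x,y)=g(x-y)$. Since $\int(\chi(x)-\chi(x-\zeta))\,dx=\zeta$,
$$\sigma(\mu)=\operatorname{tr}g(0+)+\int\zeta\operatorname{tr}[\beta(d\zeta)g(-\zeta)].$$
The difference $\Delta(i\ell)^{-1}-(1+i\ell)^{-1}I$ is integrable. By Dirichlet's theorem applied to $h$, the integrals $\frac1{2\pi}\int_{-L}^Le^{i\ell t}\Delta(i\ell)^{-1}d\ell$ converge boundedly to $g(t)$ for $t\ne0$, and to $g(0+)-\frac12I$ for $t=0$. As $\Delta'(z)=I+\int\zeta e^{-z\zeta}\beta(d\zeta)$, we obtain
$$\sigma(\mu)=\frac n2+\lim_{L\to\infty}\frac1{2\pi}\int_{-L}^L\operatorname{tr}(\Delta'\Delta^{-1})(i\ell)\,d\ell.$$
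Now use $\operatorname{tr}(\Delta'\Delta^{-1})=d'/d$ and $|d(iL)/d(-iL)|\to1$. ∎

Under the hypotheses of [FS], the frozen coefficients form a path $\beta_\rho$, $\rho\in[-\infty,\infty]$, continuous in the norm $\int e^{\eta|\zeta|}\,d|\beta|$, with finitely many nonhyperbolic points. By Proposition 11, $\sigma$ is constant between these points.

At a nonhyperbolic point $\rho_0$, choose $\gamma\in(0,\eta)$ such that $d_{\rho_0}$ has no zeros in $0<\operatorname{Re}z\le\gamma$. The change of $\arg d_\rho$ along $\operatorname{Re}z=\gamma$ is constant for $\rho$ near $\rho_0$. By the argument principle,
$$\sigma(\beta_\rho)+\#\{z:d_\rho(z)=0,\ 0<\operatorname{Re}z<\gamma\}$$
has the same value on both sides of $\rho_0$, with zeros counted by multiplicity. So (5) equals minus the net number of roots that cross the imaginary axis from left to right. This is the spectral flow theorem of [FS].

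## 6. Sharpness

Assume that (D) fails, so that the series (6) converges.

**A forest on $\mathbb Z$.** Put $P_k=2^{2^k}-1$. Then $P_0=1$ and $P_{k+1}=P_k(P_k+2)$. A *$k$-block* is a set $[lP_k,(l+1)P_k)\cap\mathbb Z$ with $l\in\mathbb Z$. We inductively make every $k$-block the vertex set of a complete binary tree with $2^k$ levels.

A $0$-block is a single vertex. A $(k+1)$-block consists of $P_k+2$ consecutive $k$-blocks, and the tree on the first has $(P_k+1)/2$ leaves. Attach the roots of the other $P_k+1$ trees as children of these leaves, two to each leaf. Call the new edges *edges of generation $k$*. Their length is less than $P_{k+1}$.

The union of all generations is a forest in which each vertex has at most one parent and at most two children. By induction, every path from the root to a leaf of a $k$-block contains exactly $2^{k-1-i}$ edges of generation $i$, for $0\le i<k$.

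**A weighted shift.** For $C\ge1$ put
$$a_i=\min\big(1,\,C/w(2^{2^{i+1}})\big),\qquad \alpha=\prod_{i\ge0}a_i^{2^{-i-1}}.$$
Since (6) converges, dominated convergence gives $\alpha\to1$ as $C\to\infty$.

Define $(Su)_v=a_iu_{v'}$ if $v$ is joined to its parent $v'$ by an edge of generation $i$, and $(Su)_v=0$ if $v$ has no parent. Then
$$\sup_j\sum_kw(|j-k|+1)(S_{jk}+S_{kj})\le3C. \tag{17}$$
The row sums of $S$ are at most $1$ and the column sums are at most $2$. So $\|S\|_{\ell^p\to\ell^p}\le2^{1/p}$.

Apply $S^{2^k-1}$ to the unit vector at the root of a $k$-block. On each of the $2^{2^k-1}$ leaves, the result equals $\prod_{i<k}a_i^{2^{k-1-i}}\ge\alpha^{2^k}$. Hence the spectral radius of $S$ on $\ell^p$ satisfies
$$\alpha\,2^{1/p}\le r_p(S)\le2^{1/p},\qquad 1\le p\le\infty. \tag{18}$$

**Proof of Theorem 3(ii).** If $p<q$, (18) gives $r_p(S)>r_q(S)$ for large $C$. If $p>q$, the same inequality holds after replacing $S$ by its transpose, since $r_p(S^t)=r_{p'}(S)$. Put $\lambda=r_p(S)$. Then $I-S/\lambda$ is invertible on $\ell^q$.

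A forest admits an integer-valued function $H$ that increases by $1$ from each parent to each child. Conjugation by $e^{\pm itH}$ shows that $S$ is similar to $e^{it}S$. So the $\ell^p$ spectrum of $S$ contains the whole circle $|z|=\lambda$.

Suppose $\lambda-S$ were semi-Fredholm on $\ell^p$. By the punctured neighbourhood theorem [Ka, Theorem IV.5.31], the nullity and deficiency of $z-S$ would be constant for small $|z-\lambda|>0$. Both vanish for $|z|>\lambda$. So $\lambda$ would be isolated in the spectrum, a contradiction. Thus $I-S/\lambda$ has the required properties. ∎

**Proof of Theorem 2.** Choose a real $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$, and put $\psi_j=\psi(\cdot-j)$. For every $r\in[1,\infty]$, the maps
$$Ju=\sum_ju_j\psi_j,\qquad J'U=\Big(\int\psi_jU\Big)_j$$
are bounded between $\ell^r$ and $W^{1,r}$, and $J'J=I$. Define
$$T=\Big(\frac d{dx}+1\Big)\big(I-\lambda^{-1}JSJ'\big).$$
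This has the stated form, with the smooth kernel
$$K(x-y;x)=\lambda^{-1}\sum_{j,k}S_{jk}\,(\psi_j+\psi_j')(x)\,\psi_k(y).$$
By (17) it is $w$-localized, and (2) holds for $K$ and for each of its derivatives.

On $W^{1,r}=\operatorname{ran}J\oplus\ker J'$, the operator $ET$ is similar to $(I-S/\lambda)\oplus I$. So $T_q$ is invertible and $T_p$ is not semi-Fredholm.

The kernel is tight, so Lemma 7 applies. For $(p,q)=(2,\infty)$, the operator is asymptotically hyperbolic but not semi-Fredholm on $L^2$. For $(p,q)=(\infty,2)$, it is invertible on $L^2$ but not asymptotically hyperbolic. ∎
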